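# A short proof that the binary fingerprinting capacity is asymptotic to 1/(2k² ln 2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Huang and Moulin (arXiv:1011.1261) states that the binary fingerprinting capacity against $k$ colluders is asymptotic to $1/(2k^2\ln 2)$, and that the arcsine prior and the interleaving attack attain this value. Their argument assumes that the attack is smooth and passes to a limiting variational game. We give a short elementary proof that covers all attacks. The lower bound uses one test function and one substitution. The upper bound uses an explicit attack, obtained by raising the interleaving odds to a power slightly larger than 1. Some such change is necessary, because plain interleaving fails against a bias of $1/k$.

## 1. The theorem

Logarithms are natural. Fix $k\ge2$. An *attack* is any function $\theta:\{0,1\}^k\to[0,1]$ that satisfies the Boneh–Shaw marking assumption [5]:
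$$\theta(0,\dots,0)=0,\qquad \theta(1,\dots,1)=1 .$$
Given a *bias* $w\in[0,1]$, let $X=(X_1,\dots,X_k)$ consist of independent Bernoulli($w$) bits, and let $Y$ be a bit with $\Pr(Y=1\mid X)=\theta(X)$. Throughout,
$$v=w(1-w),\qquad g=g(w)=\Pr(Y=1),\qquad \bar X=\frac1k\sum_i X_i .$$
The normalized *joint* and *simple* payoffs are
$$J(w,\theta)=k\,I(X;Y),\qquad S(w,\theta)=k\sum_{i=1}^k I(X_i;Y).$$
A *prior* is a probability measure $\nu$ on $[0,1]$. We write $J(\nu,\theta)$ and $S(\nu,\theta)$ for the averages over $w\sim\nu$. The fingerprinting capacity, in bits, is
$$C_k=\frac1{k^2\ln2}\,\sup_\nu\,\min_\theta J(\nu,\theta). \tag{1}$$

This is the quantity evaluated in [9]; its coding interpretation is due to Moulin [14]. Moulin's formula uses only finitely supported priors. That gives the same supremum: for fixed $k$ the function $J$ is uniformly continuous, so $w$ can be rounded to a fine grid.

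We use three strategies.

- The **arcsine prior** is $\mu(dw)=dw/(\pi\sqrt{w(1-w)})$.
- The **interleaving attack** is $\theta^{\rm int}(X)=\bar X$.
- The **sharpened interleaving attack** is $\theta^\sharp(X)=f(\bar X)$, where
$$f(s)=\frac{s^\alpha}{s^\alpha+(1-s)^\alpha},\qquad \alpha=1+\frac1{\sqrt{\ln k}} .$$

**Theorem.**

**(a)** For every $k$ and every attack $\theta$,
$$J(\mu,\theta)\ \ge\ S(\mu,\theta)\ \ge\ \tfrac12-3k^{-1/6}.$$

**(b)** As $k\to\infty$, $J(\nu,\theta^{\rm int})\to\frac12$ for every fixed prior $\nu$ on $(0,1)$. This includes $\mu$ and every point mass in $(0,1)$.

**(c)** As $k\to\infty$, $\|\theta^\sharp-\theta^{\rm int}\|_\infty\to0$ and
$$\max_{0\le w\le1}J(w,\theta^\sharp)\ \le\ \tfrac12+O\big((\ln k)^{-1/2}\big).$$

**Corollary (the main theorem of Huang and Moulin, [9, Corollary 7]).** We have
$$C_k\sim\frac1{2k^2\ln2}.$$
The arcsine prior asymptotically guarantees this value against all attacks. The interleaving attack asymptotically minimizes the payoff against the arcsine prior, and holds every fixed prior on $(0,1)$ to the same value.

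*Proof.* By (a) and (c),
$$\tfrac12-o(1)\le\min_\theta J(\mu,\theta)\le\sup_\nu\min_\theta J(\nu,\theta)\le\max_wJ(w,\theta^\sharp)\le\tfrac12+o(1).$$
This gives the first two assertions, and (b) then gives the third. ∎

The optimality of interleaving might also be read as the claim that $\max_wJ(w,\theta^{\rm int})\to\frac12$. That claim is false, as we check in Section 6. Part (c) is its correct form: there are asymptotically minimax attacks that converge uniformly to interleaving.

## 2. Previous results and what is new

**Previous results.** Tardos [16] introduced the arcsine prior to fingerprinting and obtained rates of order $k^{-2}$. Huang and Moulin [9, Corollary 2] give the unconditional bounds $2/\pi^2\le C_k\,k^2\ln2\le1$. The upper one rests on an estimate from [3].

Amiri and Tardos [2] announced the sharp constant. According to [9], a proof was supplied only for the lower bound, in [1, Theorem 15], and that proof needs no regularity assumption.

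Huang and Moulin [9, Section V] derive the sharp constant for attacks that are a fixed twice differentiable function of $\bar X$. They conjecture that this restriction can be removed. They find the pointwise limit of $J(w,\theta)$ using Hoeffding's inequality, the asymptotic expansion of Bernstein polynomials, and Taylor expansions of the attack and of the divergence. They then solve the limiting variational game.

Returning from that game to (1) requires exchanging the limit with the optimizations. For their upper bound, which uses interleaving, this exchange fails. The treatment of larger alphabets by Boesten and Škorić [4] uses the same smoothness assumption and the same attack. See also [10] for more general attack models.

Furon and Pérez-Freire [8] had earlier studied the limit in (b) for priors with a density. The asymptotics of the simple payoff were left open in [9]. Oosterwijk, Škorić and Doumen [15] and Laarhoven [11] later gave simple decoders attaining the same constant, so I do not claim that constant as new.

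**What is new.**

1. The proof of the lower bound (Section 4) treats all attacks at once, with no smoothness, symmetry or monotonicity. It gives an explicit error term and covers both payoffs.
2. The attack $\theta^\sharp$ gives the matching upper bound uniformly in the bias (Section 5). I know of no earlier complete proof of the sharp upper bound for (1).

The proof needs no minimax theorem, concentration inequality, Gaussian approximation, Bernstein asymptotics or limiting game. It uses no result of [9]. I know [1], [2], [10] and [15] only through abstracts and accounts in other papers, so my direct comparison of proofs is with [9] and [4].

**Borrowed ideas.** Writing a correlation as $g'(w)$ and integrating over $w$ is the standard "fingerprinting lemma" device; see [16], [8] and [7, Appendix A]. Combining it with a bound of information by correlation appears, without sharp constants, in [9, Theorem 7] and in [13]. When the attack is interleaving, our test function is a multiple of the score function of [15]. The need to modify a natural strategy near the boundary has a precedent in universal coding [17].

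## 3. Three standard facts

Let $d(s\|r)=s\ln\frac sr+(1-s)\ln\frac{1-s}{1-r}$.

**(F1)** $0\le S\le J$. This holds because $H(X)=\sum_iH(X_i)$ and $H(X\mid Y)\le\sum_iH(X_i\mid Y)$.

**(F2)** For $0<r<1$, we have $I(X;Y)\le\mathbb E\,d(\theta(X)\|r)$, with equality if $r=g$. Indeed, the difference of the two sides is $d(g\|r)$.

**(F3)** (Donsker–Varadhan.) Let $P$ be the law of $(X_i,Y)$ and let $Q$ be the product of its marginals. Then every real function $T$ of the pair satisfies
$$I(X_i;Y)\ge\mathbb E_PT-\ln\mathbb E_Qe^T.$$
Indeed, $\mathbb E_PT-I(X_i;Y)=\mathbb E_P\ln(e^TQ/P)\le\ln\mathbb E_Qe^T$ by Jensen's inequality.

## 4. The lower bound: proof of (a)

Put $\varepsilon=k^{-1/6}$. We may assume $\varepsilon<1/6$, since otherwise (a) follows from (F1). The polynomial
$$g(w)=\sum_x\theta(x)\,w^{|x|}(1-w)^{k-|x|},\qquad |x|=\sum_i x_i,$$
has $g(0)=0$ and $g(1)=1$. Differentiating term by term gives
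$$v\,g'(w)=\sum_i\mathbb E[(X_i-w)Y]. \tag{2}$$

Let $A=\{w:\varepsilon^2<g(w)<1-\varepsilon^2\}$ and fix $w\in A$. We apply (F3) to
$$T_i=\frac1k\cdot\frac{X_i-w}{\sqrt{w(1-w)}}\cdot\frac{Y-g}{\sqrt{g(1-g)}} .$$

The marking assumption and the union bound give $g\le kw$ and $1-g\le k(1-w)$. So $w$ and $1-w$ both exceed $\varepsilon^2/k$. A standardized Bernoulli($p$) variable has absolute value at most $\min(p,1-p)^{-1/2}$. Hence
$$|T_i|\le\frac1k\cdot\frac{\sqrt k}{\varepsilon}\cdot\frac1\varepsilon=\varepsilon .$$

Under $Q$, the variable $T_i$ has mean $0$ and variance $k^{-2}$. Since $e^t\le1+t+\frac{1+\varepsilon}2t^2$ for $|t|\le\varepsilon$, we get
$$\ln\mathbb E_Qe^{T_i}\le\frac{1+\varepsilon}{2k^2}.$$
Sum (F3) over $i$, multiply by $k$, and use (2):
$$S(w,\theta)\ \ge\ \frac{\sqrt{w(1-w)}\;g'(w)}{\sqrt{g(1-g)}}-\frac{1+\varepsilon}2\qquad(w\in A).$$

Now integrate against $\mu$, using $S\ge0$ outside $A$. The arcsine density cancels the factor $\sqrt{w(1-w)}$, and the substitution $y=g(w)$ removes the attack:
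$$S(\mu,\theta)+\frac{1+\varepsilon}2\ \ge\ \int_A\frac{g'(w)\,dw}{\pi\sqrt{g(1-g)}}
=\int_{\varepsilon^2}^{1-\varepsilon^2}\frac{dy}{\pi\sqrt{y(1-y)}}
=1-\frac4\pi\arcsin\varepsilon\ \ge\ 1-2\varepsilon .$$

The substitution does not require $g$ to be monotone. To see this, let $\Psi(y)=\mu([0,y]\cap[\varepsilon^2,1-\varepsilon^2])$. The first integrand, extended by zero outside $A$, is the derivative of the continuous function $\Psi\circ g$ at all but finitely many points. Its integral is therefore $\Psi(1)-\Psi(0)$.

Thus $S(\mu,\theta)\ge\frac12-\frac52\varepsilon$, and (F1) completes the proof. ∎

## 5. The upper bound: proofs of (b) and (c)

Under interleaving $g=w$, so (F2) gives
$$J(w,\theta^{\rm int})=k\,\mathbb E\,d(\bar X\|w)\qquad(0<w<1). \tag{3}$$

**Lemma 1.** For $0<w<1$ we have $J(w,\theta^{\rm int})\le1$. If $kv\ge1$, then
$$\big|J(w,\theta^{\rm int})-\tfrac12\big|\le(kv)^{-1/2}.$$

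*Proof.* Let $\varphi(u)=(1+u)\ln(1+u)-u$ for $u\ge-1$. Then
$$\varphi(u)\le u^2,\qquad |\varphi(u)-u^2/2|\le|u|^3/2.$$
The first bound follows from $\ln(1+u)\le u$. The second follows from Taylor's theorem when $u\ge0$, and from the series $\varphi(u)=\sum_{n\ge2}|u|^n/(n(n-1))$ when $u\le0$.

Since $d(s\|w)=w\,\varphi\big(\frac{s-w}w\big)+(1-w)\,\varphi\big(\frac{w-s}{1-w}\big)$, we obtain
$$d(s\|w)\le\frac{(s-w)^2}{v},\qquad
\Big|d(s\|w)-\frac{(s-w)^2}{2v}\Big|\le\frac{|s-w|^3}{2v^2}. \tag{4}$$

The sum $D=k(\bar X-w)$ has $\mathbb ED^2=kv$ and $\mathbb ED^4\le kv+3(kv)^2$. If $kv\ge1$, Cauchy–Schwarz gives $\mathbb E|D|^3\le2(kv)^{3/2}$. Put $s=\bar X$ in (4), take expectations, and multiply by $k$. ∎

**Proof of (b).** Apply Lemma 1 and bounded convergence. ∎

So interleaving works unless $w$ is within about $1/k$ of an endpoint. The next lemma shows that sharpening costs at most a factor $\alpha^2$. In return, it makes $Y$ almost deterministic near the endpoints.

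**Lemma 2.** For $0\le s\le1$ and $0<w<1$,
$$d(f(s)\|f(w))\le\alpha^2\,d(s\|w)\qquad\text{and}\qquad|f(s)-s|\le\alpha-1 .$$

*Proof.* Let $\sigma(t)=1/(1+e^{-t})$. Then $f(\sigma(t))=\sigma(\alpha t)$, and $\sigma'(t)=1/(2+2\cosh t)$ decreases with $|t|$. By continuity we may assume $0<s<1$. Write $s=\sigma(a)$ and $w=\sigma(b)$. Since $\partial_a\,d(\sigma(a)\|\sigma(b))=(a-b)\sigma'(a)$,
$$d(\sigma(\alpha a)\|\sigma(\alpha b))=\alpha^2\int_b^a(t-b)\,\sigma'(\alpha t)\,dt\ \le\ \alpha^2\int_b^a(t-b)\,\sigma'(t)\,dt=\alpha^2d(s\|w).$$
This holds for either order of $a$ and $b$. Also $|\sigma(\alpha a)-\sigma(a)|\le(\alpha-1)|a|\sigma'(a)\le\alpha-1$. ∎

**Proof of (c).** Lemma 2 gives $\|\theta^\sharp-\theta^{\rm int}\|_\infty\le\alpha-1\to0$.

Let $L=\ln k$ and take $k$ large, so that $L\ge2$ and $\alpha\le2$. Because $f(1-s)=1-f(s)$, we may assume $w\le\frac12$.

*Case 1: $kw\ge L$.* Here $kv\ge L/2\ge1$. Use (F2) with $r=f(w)$, followed by Lemma 2, (3) and Lemma 1:
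$$J(w,\theta^\sharp)\le k\,\mathbb E\,d(f(\bar X)\|f(w))\le\alpha^2J(w,\theta^{\rm int})\le\alpha^2\Big(\frac12+\sqrt{\frac2L}\Big)=\frac12+O(L^{-1/2}).$$

*Case 2: $kw<L$.* The denominator of $f(s)$ is at least $s^2+(1-s)^2\ge\frac12$, so $f(s)\le2s^\alpha$. Also $\mathbb E\bar X^2\le w^2+w/k\le2L^2/k^2$. By Jensen's inequality,
$$g\le2\,(\mathbb E\bar X^2)^{\alpha/2}\le4L^2k^{-\alpha},$$
and the right side is below $1$ for large $k$. Now $I(X;Y)\le H(Y)\le g\ln(e/g)$, and the last expression increases on $[0,1]$. Hence
$$J(w,\theta^\sharp)\le k\cdot4L^2k^{-\alpha}\cdot2L=8L^3e^{-\sqrt L}\longrightarrow0 .$$

Neither bound depends on $w$. This proves (c) and completes the proof of the Theorem. ∎

## 6. Complement: plain interleaving against a bias that depends on k

This section is not needed for the Theorem. It shows that plain interleaving is not asymptotically minimax for the joint payoff, although it is for the simple payoff.

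**Proposition.**

(i) $\liminf_{k\to\infty}J(1/k,\theta^{\rm int})>0.54$.

(ii) $S(w,\theta^{\rm int})\le\dfrac{k}{2(k-1)}$ for all $w\in[0,1]$.

*Proof.* (i) Let $w=1/k$ and $Z=k\bar X$. By (3),
$$J(1/k,\theta^{\rm int})=\mathbb E[Z\ln Z]+\mathbb E\Big[(k-Z)\ln\frac{k-Z}{k-1}\Big].$$
The second term is nonnegative by Jensen's inequality, since $\mathbb E(k-Z)=k-1$. In the first, keep only $Z=2,3,4$ and use $\Pr(Z=n)\to e^{-1}/n!$. The lower limit is at least
$$e^{-1}\Big(\ln2+\frac{\ln3}2+\frac{\ln4}6\Big)=0.542\ldots$$

(ii) We may assume $0<w<1$. The law of $(X_i,Y)$ has density $1+U$ with respect to $Q$, where $U=(X_i-w)(Y-w)/(kv)$. Here $U\ge-1/k$ and $\mathbb E_QU^2=k^{-2}$. On $[-1/k,\infty)$ we have $\varphi''\le k/(k-1)$. Therefore
$$I(X_i;Y)=\mathbb E_Q\varphi(U)\le\frac1{2k(k-1)}.\qquad∎$$

Neither phenomenon is new. The endpoint effect in (i) is known for Bernstein approximation of the entropy function [6], and I recall that Laarhoven [12] records it for the interleaving attack. Part (ii) is a slightly weaker form of [9, Theorem 6], with a shorter proof.

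Together with (a), part (ii) gives
$$\frac12-3k^{-1/6}\ \le\ \sup_\nu\min_\theta S(\nu,\theta)\ \le\ \frac12+\frac1{2(k-1)} .$$
The same bounds hold if the minimum is restricted to user-symmetric attacks, as in [9]. So the simple-decoder capacity is also asymptotic to $1/(2k^2\ln2)$, with no regularity assumption.
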